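\documentclass[reqno]{amsart}

\usepackage{palatino}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\asc}{\operatorname{asc}}

\begin{document}

\title[The resolvent of the free multiplicative Brownian motion]{Brown measure support and the resolvent of the free multiplicative Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall and Kemp proved that the Brown measure of the free multiplicative Brownian motion $b_t$ is supported in the closure of Biane's domain $\Sigma_t$. We give a short, self-contained proof by writing down the inverse of $b_t-\lambda$. It is a series of multiple Wigner integrals whose kernels count ascents. A change of variables shows that the series converges for $\lambda$ outside $\overline{\Sigma}_t$, and a telescoping sum shows that it is the inverse.

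The convergence is in operator norm, so the whole spectrum of $b_t$ lies in $\overline{\Sigma}_t$. The same series gives the corresponding result for the two-parameter Brownian motion $b_{s,t}$ and Ho's domain $\Sigma_{s,t}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The eigenvalues of a large matrix with independent complex Gaussian entries, suitably normalized, spread uniformly over a disk. This is Ginibre's \emph{circular law} \cite{Gin}. To obtain a multiplicative counterpart, let the entries evolve as Brownian motions, giving a process $C^N_t$, and solve $dB^N_t=B^N_t\,dC^N_t$ with $B^N_0=I$. The solution is Brownian motion on $\mathrm{GL}(N;\C)$.

As $N\to\infty$, the matrices $B_t^N$ converge in $\ast$-distribution \cite{Kemp} to Biane's \textbf{free multiplicative Brownian motion} $b_t$ \cite{BianeJFA}. For this operator, the role of the eigenvalue distribution is played by the \textbf{Brown measure} $\mu_{b_t}$, which is now known to be the limit of the eigenvalue distributions of $B_t^N$ \cite{BCKP}. The disk is replaced by a domain $\Sigma_t$ found by Biane, whose definition we recall in Section~\ref{domains.sec}. Our purpose is to give a simple proof of the following result.

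\begin{theorem}\label{main.thm}
Let $t>0$. The spectrum of $b_t$, and hence the support of $\mu_{b_t}$, is contained in $\overline{\Sigma}_t$.
\end{theorem}

We also prove the two-parameter version, Theorem~\ref{twoParam.thm}.

The statement about $\mu_{b_t}$ is the main theorem of Hall and Kemp \cite{HK}; the region had been predicted in the physics literature \cite{Nowak,Lohmayer}. The proof in \cite{HK} uses the unitarity of the free Hall transform, its generating function, and an analytic continuation to construct possibly unbounded inverses of $(b_t-\lambda)^2$. It then shows that such inverses exclude $\lambda$ from the support. Zhong \cite[Theorem 4.6]{Zhong} improved this last step. A second approach, through a Hamilton--Jacobi equation for a regularized logarithmic potential, determines the Brown measure completely \cite{DHK,HZ,HH1}. The statement about the spectrum is due to Hall and Ho \cite{HH2}, who obtain it from that equation and a criterion of analyticity in the regularizing parameter.

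The present proof needs no transform, no unbounded operators and no PDE. It rests on a formula for the resolvent. Let $I_n(g)$ be the multiple integral of $g\in L^2([0,1]^n)$ against a circular Brownian motion with variance $t$ at time $1$ (Section~\ref{wigner.sec}). Let $\asc(r_1,\dots,r_n)$ be the number of indices $j$ with $r_j<r_{j+1}$, and put
\begin{equation}\label{T.eq}
T(\lambda)=\frac{|\lambda-1|^2}{\int_0^1|\lambda|^{2u}\,du},\qquad T(0)=\infty .
\end{equation}

\begin{theorem}\label{resolvent.thm}
If $T(\lambda)>t$, then $b_t-\lambda$ has the bounded inverse
\begin{equation}\label{resolvent.eq}
(b_t-\lambda)^{-1}=\frac{1}{1-\lambda}\sum_{n=0}^\infty\frac{I_n(\lambda^{\asc})}{(\lambda-1)^n},
\end{equation}
where $0^0=1$ and the series converges absolutely in operator norm.
\end{theorem}

Since $T>t$ outside $\overline{\Sigma}_t$ (Proposition~\ref{domain.prop}), this implies Theorem~\ref{main.thm}. The formula also explains the shape of $\Sigma_t$: the $n$th term has size about $(t/T(\lambda))^{n/2}$.

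Several ingredients are known. As a formal identity, the expansion of the resolvent of a time-ordered exponential by ascents goes back to Mielnik and Pleba\'nski's work on the Magnus series \cite{MP}; Lakos \cite{Lakos} studies its convergence for driving paths of finite variation. The norm bound for $I_n$ is Bo\.zejko's form \cite{Boz} of Haagerup's inequality \cite{Haa}. Miyagawa \cite{Miy} uses that inequality in a similar way, to pass from $L^2$ bounds to operator bounds, when studying spectra of polynomials in free semicircular and circular elements. The change of variables in Lemma~\ref{norm.lem} is essentially Stanley's \cite{Stanley}, and the function $T$ comes from Driver, Hall and Kemp \cite{DHK}. Our contribution is the observation that these ideas give a convergent resolvent on the whole complement of $\overline{\Sigma}_t$, together with the extension to two parameters. We include proofs of all the ingredients we use.

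Sections \ref{prelim.sec} and \ref{wigner.sec} contain background. The proof of Theorem~\ref{main.thm} occupies Section~\ref{proof.sec}. The two-parameter results are stated in Section~\ref{twoParameter.sec} and proved in Section~\ref{proofs.sec}.

\section{Preliminaries}\label{prelim.sec}

\subsection{Free Brownian motions}\label{BM.sec}

We use the Fock space model; see \cite{BS,NS}. On the full Fock space over $L^2([0,1])\otimes\C^2$, let $\ell(\xi)$ be the left creation operator, so that $\ell(\eta)^*\ell(\xi)=\langle\xi,\eta\rangle$. Taking $\xi=\one_{[0,r]}\otimes(1,0)$ and $\xi=\one_{[0,r]}\otimes(0,1)$ in $\ell(\xi)+\ell(\xi)^*$ gives two freely independent semicircular Brownian motions $x_r$ and $y_r$. The vacuum state $\tau$ is a faithful normal trace on the von Neumann algebra $\mathcal{B}$ that they generate.

For complex numbers $\alpha,\beta$, not both zero, set
\begin{equation}\label{z.eq}
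z_r=\alpha x_r+\beta y_r,\qquad \sigma=|\alpha|^2+|\beta|^2,\qquad \kappa=\alpha^2+\beta^2 .
\end{equation}
Note that $|\kappa|\le\sigma$. If $X$ is adapted and norm continuous, then $\int_0^rX_u\,dz_u$ is the $L^2(\tau)$ limit of the left-endpoint Riemann sums, and the It\^o isometry says that its squared $L^2$ norm is $\sigma\int_0^r\|X_u\|_2^2\,du$. By Gronwall's inequality, the equation
\begin{equation}\label{SDE.eq}
dY_r=Y_r\,dz_r,\qquad Y_0=1,
\end{equation}
has at most one adapted, norm continuous solution.

The free multiplicative Brownian motion is defined by $db_t=b_t\,dc_t$ and $b_0=1$, where $c=(x+iy)/\sqrt2$. By Brownian scaling, $b_t$ has the $\ast$-distribution of $Y_1$ for $(\alpha,\beta)=\sqrt{t/2}\,(1,i)$. In the presence of a faithful trace, the $\ast$-distribution determines both the spectrum and the Brown measure. We may therefore take
\begin{equation}\label{bt.eq}
b_t=Y_1,\qquad\text{with }\sigma=t\text{ and }\kappa=0 .
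\end{equation}

\subsection{The domains $\Sigma_t$}\label{domains.sec}

For real $t$ and $\zeta\neq1$, let
\[
f_t(\zeta)=\zeta\exp\Big(\frac t2\,\frac{1+\zeta}{1-\zeta}\Big).
\]
For $t>0$, let $E_t$ be the closure of $\{\zeta:|\zeta|\ne1,\ |f_t(\zeta)|=1\}$. The domain $\Sigma_t$ is the component of $\C\setminus E_t$ that contains $1$. It is known that $\Sigma_t=\{T<t\}$ \cite[Theorem 4.1]{DHK}. We need only the following easy part of this description.

\begin{proposition}\label{domain.prop}
The set $\{T<t\}$ is contained in $\Sigma_t$ and is dense in $\{T\le t\}$. In particular, $T>t$ outside $\overline{\Sigma}_t$.
\end{proposition}

\begin{proof}
The function $T\colon\C\to[0,\infty]$ is continuous. For $|\zeta|\neq0,1$ we have $\int_0^1|\zeta|^{2u}du=(|\zeta|^2-1)/\log|\zeta|^2$, and therefore
\[
\log|f_t(\zeta)|=\Big(1-\frac{t}{T(\zeta)}\Big)\log|\zeta| .
\]
Hence $T=t$ on $E_t$. Now suppose $0<T(\zeta)\le t$. Move from $\zeta$ to $|\zeta|$ along the shorter arc of the circle about $0$, and then to $1$ along the real axis. On the arc, $T$ strictly decreases by \eqref{T.eq}. It does so on the segment too, because $T(e^x)=2x\tanh(x/2)$. Apart from its initial point, the path thus lies in $\{T<t\}$ and avoids $E_t$. Both claims follow.
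\end{proof}

\subsection{Brown measure}\label{brown.sec}

The Brown measure of $a\in\mathcal{B}$ is the distributional Laplacian
\[
\mu_a=\frac1{2\pi}\nabla_\lambda^2\,\tau(\log|a-\lambda|).
\]
The function being differentiated is harmonic on the resolvent set, so $\mu_a$ is supported in the spectrum of $a$ \cite{Brown}, \cite[Chapter 11]{MS}. No other property of $\mu_a$ will be used.

We also recall that a right inverse in $\mathcal{B}$ is an inverse. Indeed, if $aa'=1$, then $1-a'a$ is an idempotent of trace zero. Its range projection has the same trace, and so vanishes.

\section{Multiple Wigner integrals}\label{wigner.sec}

This section is standard; see \cite[Section 5.3]{BS} for the semicircular case. Functions on $[0,1]^0$ are constants. For $g\in L^2([0,1]^m)$, $h\in L^2([0,1]^n)$ and $0\le p\le\min(m,n)$, define the contraction
\[
(g\frown_p h)(\mathbf r,\mathbf r')=\int_{[0,1]^p}g(\mathbf r,v_p,\dots,v_1)\,h(v_1,\dots,v_p,\mathbf r')\,dv .
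\]
Then $g\frown_0h=g\otimes h$, and $\|g\frown_ph\|_2\le\|g\|_2\|h\|_2$ by the Cauchy--Schwarz inequality.

\begin{proposition}\label{wigner.prop}
There are linear maps $I_n\colon L^2([0,1]^n)\to\mathcal{B}$, with $I_0(1)=1$ and $I_1(\one_{[0,r]})=z_r$, such that
\begin{align}
\|I_n(g)\|&\le(n+1)\,\sigma^{n/2}\|g\|_2,\label{haagerup.eq}\\
I_m(g)I_n(h)&=\sum_{p=0}^{\min(m,n)}\kappa^p\,I_{m+n-2p}(g\frown_ph).\label{product.eq}
\end{align}
In particular, $I_m(g)I_n(h)=I_{m+n}(g\otimes h)$ when $\kappa=0$. If $g$ is supported in $[0,r]^n$, then $I_n(g)$ is a norm limit of polynomials in $\{z_u:u\le r\}$.
\end{proposition}

\begin{proof}
For $g\in L^2([0,1])$, put $L(g)=\ell(g\otimes(\alpha,\beta))$ and $A(g)=\ell(\bar g\otimes(\bar\alpha,\bar\beta))^*$. Both are linear in $g$, and $A(g)L(h)=\kappa\int gh$. On the algebraic tensor product, define
\[
I_n(g_1\otimes\dots\otimes g_n)=\sum_{k=0}^nL(g_1)\cdots L(g_k)\,A(g_{k+1})\cdots A(g_n).
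\]
Expand a tensor $g$ using a finite orthonormal family in $L^2([0,1])$. The $k$th term of $I_n(g)$ then takes the form $\sigma^{n/2}\sum_{J,K}g_{JK}V_JW_K^*$. Here $J$ and $K$ are multi-indices of lengths $k$ and $n-k$, and $V_J$, $W_K$ are normalized products of creation operators, with $V_J^*V_{J'}=\delta_{JJ'}$ and $W_K^*W_{K'}=\delta_{KK'}$. The norm of this term is at most $\sigma^{n/2}$ times the norm of the matrix $(g_{JK})$, hence at most $\sigma^{n/2}\|g\|_2$. This proves \eqref{haagerup.eq}, and $I_n$ extends by continuity.

Next, multiply out $I_m(g)I_n(h)$ for elementary tensors, with $m,n\ge1$. The terms containing $A(g_m)L(h_1)$ collapse, and the others add up to $I_{m+n}(g\otimes h)$. Thus
\[
I_m(g)I_n(h)=I_{m+n}(g\otimes h)+\kappa\Big(\int g_mh_1\Big)I_{m-1}(g')I_{n-1}(h'),
\]
where $g'$ omits $g_m$ and $h'$ omits $h_1$. Induction and continuity give \eqref{product.eq}. The last assertion, and with it $I_n(g)\in\mathcal B$, follows by induction from the case $m=1$ and the density of step functions.
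\end{proof}

Let $e_n$ be the indicator function of $\{r_1<\dots<r_n\}\subset[0,1]^n$, with $e_0=1$. Then $\|e_n\|_2^2=1/n!$.

\begin{proposition}\label{chaos.prop}
The solution of \eqref{SDE.eq} satisfies $Y_1=\sum_{n\ge0}I_n(e_n)$, and the series converges absolutely in norm.
\end{proposition}

\begin{proof}
This is Picard iteration. Let $e_n^r=e_n\one_{[0,r]^n}$. By Proposition~\ref{wigner.prop}, the series $\sum_nI_n(e_n^r)$ converges in norm, uniformly in $r$, to an adapted, norm continuous process. For a partition $(u_j)$ of $[0,r]$, formula \eqref{product.eq} gives
\[
\sum_jI_n(e_n^{u_j})(z_{u_{j+1}}-z_{u_j})=I_{n+1}\Big(\sum_je_n^{u_j}\otimes\one_{(u_j,u_{j+1}]}\Big),
\]
since the contractions vanish by disjointness of supports. As the mesh tends to zero, the last kernel tends to $e_{n+1}^r$ in $L^2$. So $\int_0^rI_n(e_n^u)\,dz_u=I_{n+1}(e_{n+1}^r)$, and summing over $n$ gives \eqref{SDE.eq}.
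\end{proof}

\section{The proof of Theorem \ref{main.thm}}\label{proof.sec}

Fix $\zeta\in\C\setminus\{1\}$, and write
\[
\gamma=\frac1{\zeta-1},\qquad G(u,v)=\gamma+\one_{u<v}.
\]
Since $\gamma+1=\gamma\zeta$, the kernels that appear in \eqref{resolvent.eq} are $q_0=1$ and
\begin{equation}\label{q.eq}
q_n(r_1,\dots,r_n)=\gamma^n\zeta^{\asc(r_1,\dots,r_n)}=\gamma\prod_{j=1}^{n-1}G(r_j,r_{j+1}),\qquad n\ge1 .
\end{equation}
We need one estimate and one identity.

\begin{lemma}\label{norm.lem}
If $T(\zeta)>\sigma$, then $\sum_n(n+1)\sigma^{n/2}\|q_n\|_2<\infty$. Consequently, $Q=\sum_nI_n(q_n)$ converges absolutely in operator norm.
\end{lemma}

\begin{proof}
If $\zeta=0$, then $\|q_n\|_2^2=1/n!$. Otherwise put $\rho=|\zeta|^2$, and let
\[
u_j=r_j-r_{j+1}+\one_{r_j<r_{j+1}},
\]
which is $r_j-r_{j+1}$ reduced modulo $1$. Summing over $j$ gives $\asc=r_n-r_1+\sum_{j<n}u_j$. For fixed $r_{j+1}$, the map $r_j\mapsto u_j$ preserves Lebesgue measure on $[0,1]$. We bound $\rho^{r_n-r_1}$ by $\max(\rho,\rho^{-1})$ and integrate out $r_1,r_2,\dots$ in turn, to get
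\[
\|q_n\|_2^2\le\max(\rho,\rho^{-1})\,|\gamma|^{2n}\Big(\int_0^1\rho^u\,du\Big)^{n-1}=C_\zeta\,T(\zeta)^{-n},
\]
with $C_\zeta$ independent of $n\geq1$. The statement about $Q$ follows from \eqref{haagerup.eq}.
\end{proof}

\begin{lemma}\label{telescope.lem}
For $n\ge1$, we have $\sum_{k=0}^ne_k\otimes q_{n-k}=\zeta q_n$ almost everywhere.
\end{lemma}

\begin{proof}
Set $r_0=0$ and
\begin{equation}\label{H.eq}
H_k=e_k(r_1,\dots,r_k)\prod_{j=k}^{n-1}G(r_j,r_{j+1}),\qquad 0\le k\le n .
\end{equation}
For $k<n$, write the leading factor $\gamma$ of $q_{n-k}$ as $G(r_k,r_{k+1})-\one_{r_k<r_{k+1}}$. This gives $e_k\otimes q_{n-k}=H_k-H_{k+1}$. The term $k=n$ equals $H_n$. The sum therefore telescopes to $H_0$, and $H_0=\zeta q_n$ because $G(0,r_1)=\gamma\zeta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{resolvent.thm} and \ref{main.thm}]
Suppose $T(\lambda)>t$. Take $\zeta=\lambda$, and $\sigma=t$, $\kappa=0$ as in \eqref{bt.eq}. The series for $b_t$ and $Q$ converge absolutely, so we may multiply them term by term:
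\[
b_tQ=\sum_{n=0}^\infty I_n\Big(\sum_{k=0}^ne_k\otimes q_{n-k}\Big)=1+\lambda(Q-1).
\]
Thus $(b_t-\lambda)Q=1-\lambda$. By Section~\ref{brown.sec}, $Q/(1-\lambda)$ is the inverse of $b_t-\lambda$, which is Theorem~\ref{resolvent.thm}. By Proposition~\ref{domain.prop}, this applies to every $\lambda\notin\overline{\Sigma}_t$, and Theorem~\ref{main.thm} follows.
\end{proof}

\section{The two-parameter case}\label{twoParameter.sec}

\subsection{Brownian motions}

Let $s>t/2>0$ and $w_r=\sqrt{s-t/2}\;x_r+i\sqrt{t/2}\;y_r$. As in \cite{Ho,HK}, the element $b_{s,t}$ is the value at $r=1$ of the solution of
\[
db(r)=i\,b(r)\,dw_r-\tfrac12(s-t)\,b(r)\,dr,\qquad b(0)=1 .
\]
Take $z=iw$ in \eqref{z.eq}. The factor $e^{(s-t)r/2}$ removes the drift, so
\begin{equation}\label{bst.eq}
b_{s,t}=e^{\kappa/2}\,Y_1,\qquad\text{with }\sigma=s\text{ and }\kappa=t-s .
\end{equation}

\subsection{The domains $\Sigma_{s,t}$}

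Ho's domain \cite{Ho}, in the form used in \cite{HK}, is
\[
\Sigma_{s,t}=\C\setminus f_{s-t}(\C\setminus\Sigma_s).
\]
The next statement takes the place of Proposition~\ref{domain.prop}. It is part of the known mapping properties of $f_{s-t}$ \cite[Section 4.2]{Ho}, but we give a direct proof in Section~\ref{geometry.sec}.

\begin{proposition}\label{twoDomain.prop}
Every $\lambda\notin\overline{\Sigma}_{s,t}$ has the form $f_{s-t}(\zeta)$ with $T(\zeta)>s$.
\end{proposition}

\subsection{The main result}

\begin{theorem}\label{twoParam.thm}
Let $s>t/2>0$. If $T(\zeta)>s$, then $b_{s,t}-f_{s-t}(\zeta)$ has the bounded inverse
\begin{equation}\label{twoResolvent.eq}
\frac1{1-\zeta}\exp\Big(\frac{t-s}{2}\,\frac{1+\zeta}{1-\zeta}\Big)\sum_{n=0}^\infty\frac{I_n(\zeta^{\asc})}{(\zeta-1)^n},
\end{equation}
where the integrals are taken against $z=iw$. Consequently, the spectrum of $b_{s,t}$ and the support of $\mu_{b_{s,t}}$ are contained in $\overline{\Sigma}_{s,t}$.
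\end{theorem}

As in the one-parameter case, the inclusion of the support is due to Hall and Kemp \cite{HK}, and that of the spectrum to Hall and Ho \cite{HH2}.

\section{Proofs in the two-parameter case}\label{proofs.sec}

\subsection{Computing the resolvent}

We keep the notation of Section~\ref{proof.sec}. The contractions in \eqref{product.eq} no longer vanish, but their only effect is to insert the weight
\[
\phi(v)=e^{\kappa\gamma(1-v)}
\]
into the telescoping sum.

\begin{lemma}\label{weighted.lem}
Let $n\ge0$. For $0\le k\le n$, put $D_k=\sum_{p\ge0}\kappa^p\,e_{k+p}\frown_pq_{n-k+p}$, a function of $n$ variables. Then $\sum_{k=0}^nD_k$ equals $\phi(0)\zeta q_n$ if $n\ge1$, and equals $\phi(0)$ if $n=0$.
\end{lemma}

\begin{proof}
Again set $r_0=0$. Suppose first that $k<n$, and write
\[
P=e_k(r_1,\dots,r_k)\prod_{j=k+1}^{n-1}G(r_j,r_{j+1}).
\]
The term $p=0$ of $D_k$ is $\gamma P$. For $p\ge1$, the factor $e_{k+p}$ confines the contracted variables to $r_k<v_p<\dots<v_1$. There $G(v_j,v_{j+1})=\gamma$ for each $j<p$. Integrating out $v_1,\dots,v_{p-1}$ and writing $v=v_p$, we find
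\[
e_{k+p}\frown_pq_{n-k+p}=P\int_{r_k}^1\gamma^p\,\frac{(1-v)^{p-1}}{(p-1)!}\,G(v,r_{k+1})\,dv .
\]
Since $\sum_{p\ge1}(\kappa\gamma)^p(1-v)^{p-1}/(p-1)!=-\phi'(v)$ and $\phi(1)=1$, it follows that
\begin{align*}
D_k&=P\Big[\gamma-\int_{r_k}^1\phi'(v)\big(\gamma+\one_{v<r_{k+1}}\big)\,dv\Big]\\
&=P\big[\phi(r_k)\,G(r_k,r_{k+1})-\phi(r_{k+1})\one_{r_k<r_{k+1}}\big]\\
&=\phi(r_k)H_k-\phi(r_{k+1})H_{k+1},
\end{align*}
with $H_k$ as in \eqref{H.eq}. For $k=n$ there is no variable $r_{k+1}$, and the same calculation gives
\[
D_n=e_n\Big[1-\int_{r_n}^1\phi'(v)\,dv\Big]=\phi(r_n)H_n .
\]
The sum telescopes to $\phi(0)H_0$. Finally, $H_0=\zeta q_n$ if $n\ge1$, and $H_0=1$ if $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twoParam.thm}]
Suppose $T(\zeta)>s=\sigma$, so that Lemma~\ref{norm.lem} applies. Expand $Y_1Q$ using Proposition~\ref{chaos.prop} and \eqref{product.eq}. Because $|\kappa|\le\sigma$, we have
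\[
\|\kappa^pI_{m+n-2p}(e_m\frown_pq_n)\|\le(m+1)(n+1)\,\sigma^{(m+n)/2}\,\frac{\|q_n\|_2}{\sqrt{m!}} .
\]
This is summable over $m$, $n$ and $0\le p\le\min(m,n)$. We may therefore collect the terms by degree, and Lemma~\ref{weighted.lem} gives
\[
Y_1Q=e^{\kappa\gamma}\big(1+\zeta(Q-1)\big).
\]
Multiply by $e^{\kappa/2}$ and use \eqref{bst.eq}. With
\[
\theta=e^{\kappa(\gamma+1/2)}=\exp\Big(\frac{s-t}2\,\frac{1+\zeta}{1-\zeta}\Big),
\]
the result is $(b_{s,t}-\zeta\theta)Q=(1-\zeta)\theta$. Since $\zeta\theta=f_{s-t}(\zeta)$, Section~\ref{brown.sec} shows that \eqref{twoResolvent.eq} is the required inverse. The two inclusions now follow from Proposition~\ref{twoDomain.prop}, which is proved below.
\end{proof}

\subsection{The complement of $\overline{\Sigma}_{s,t}$}\label{geometry.sec}

Write $f=f_{s-t}$.

\begin{lemma}\label{injective.lem}
If $\omega,\omega'\in\C\setminus\{0,1\}$ are distinct and $f(\omega)=f(\omega')$, then $T(\omega)T(\omega')\le(s-t)^2$.
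\end{lemma}

\begin{proof}
The equation $f(\omega)=f(\omega')$ lets us choose logarithms $a$ of $\omega$ and $a'$ of $\omega'$ with
\[
a-a'=\frac{(t-s)(\omega-\omega')}{(1-\omega)(1-\omega')} .
\]
Now $\omega-\omega'=(a-a')\int_0^1e^{ua+(1-u)a'}du$ and $a\ne a'$. Hence
\[
|1-\omega|\,|1-\omega'|\le|s-t|\int_0^1|\omega|^u|\omega'|^{1-u}\,du ,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twoDomain.prop}]
By Proposition~\ref{domain.prop}, every point outside $\Sigma_{s,t}$ is the image under $f$ of a point where $T\ge s$. Let $\lambda\notin\overline{\Sigma}_{s,t}$, and write $\lambda=f(\zeta)$ with $T(\zeta)\ge s$. Suppose that $T(\zeta)=s$. Since $|s-t|<s$, the density statement in Proposition~\ref{domain.prop} provides a point $\omega$, as close to $\zeta$ as we like, with
\[
(s-t)^2/s<T(\omega)<s .
\]
In particular, $\omega\ne0,1$. If $\omega$ is close enough to $\zeta$, then $f(\omega)\notin\Sigma_{s,t}$, so $f(\omega)=f(\omega')$ for some $\omega'$ with $T(\omega')\ge s$. Here $\omega'\ne\omega$, and $\omega'\neq0$ because $f(\omega)\ne0$. But $T(\omega)T(\omega')>(s-t)^2$, contradicting Lemma~\ref{injective.lem}. Thus $T(\zeta)>s$.
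\end{proof}

\end{document}
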